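\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\usepackage{tikz}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ar}[1]{\xrightarrow{\;#1\;}}

\title{The Esperet--Hendrey--Lagoutte--Marseloo--Norin--Steiner conjecture on integer flow reconfiguration is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call two nowhere-zero flows of a graph adjacent if they differ only on a cycle. Esperet, Hendrey, Lagoutte, Marseloo,
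Norin and Steiner conjectured that, for every graph and every $k$, the nowhere-zero $\Z_k$-flows are connected under this
adjacency if and only if the nowhere-zero integer $k$-flows are. This would extend Tutte's equivalence between modular and
integer flows from existence to reconfiguration. We disprove the conjecture, and we show that the least $k$ for which it
fails is $7$. The counterexample is a cubic graph that contains two long strips of hexagons. Its $\Z_7$-flows are connected
because each of them can be changed into a flow that repeats a value along one of the hexagons, and all flows with such a
repetition are joined to each other. Its integer $7$-flows are not connected because it has a $\Z_7$-flow for which every
possible change, if carried out over the integers, would overload an edge cut. The proofs use no computer search.
\end{abstract}

\section{Introduction}\label{sec:intro}

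A theorem of Tutte \cite{Tutte} says that a graph has a nowhere-zero $\Z_k$-flow exactly when it has a nowhere-zero
integer $k$-flow. We show that the corresponding statement about reconfiguration, proposed in
\cite[Problem~2.6]{EHLMNS}, is false.

Graphs are finite and may have loops and parallel edges, and every edge has a fixed reference direction. A
\emph{circulation} gives the edges values in an abelian group so that inflow equals outflow at each vertex. For $k\ge2$, a
\emph{$\Z_k$-flow} is a circulation with values in $\Z_k\setminus\{0\}$, and a \emph{$k$-flow} is an integer circulation
with values in $\{\pm1,\dots,\pm(k-1)\}$. A \emph{step} turns one such flow into another by sending a non-zero amount, the
\emph{value} of the step, around a cycle. The $\Z_k$-flows of $G$ and the steps between them form a graph $\cF(G,\Z_k)$,
and the $k$-flows form a graph $\cF(G,k)$. We call $G$ \emph{$\Z_k$-flow-connected} or \emph{$k$-flow-connected} if the
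respective graph is connected or empty.

These graphs were defined by Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner \cite{EHLMNS}. They observed that
every $k$-flow-connected graph is $\Z_k$-flow-connected, stated their belief that the converse holds, and asked for a proof
\cite[Observation~2.5 and Problem~2.6]{EHLMNS}. Cranston, Li, Su, Wang and Xu record the equivalence as a conjecture
\cite[Section~1]{CLSWX}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] There is a simple $2$-edge-connected cubic graph that is $\Z_7$-flow-connected and is not $7$-flow-connected.
\item[(b)] For $2\le k\le 6$, a graph is $\Z_k$-flow-connected if and only if it is $k$-flow-connected.
\end{itemize}
\end{theorem}

So $7$ is the least value of $k$ for which the conjecture fails. We do not decide whether it also fails for some $k\ge8$.
The table lists the closest earlier results that we know.

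\begin{center}
\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.66\textwidth}@{\hspace{0.03\textwidth}}>{\raggedright\arraybackslash}p{0.30\textwidth}@{}}
\toprule
Earlier results & This paper\\
\midrule
\multicolumn{2}{@{}l}{\emph{Is every $\Z_k$-flow-connected graph $k$-flow-connected?}}\\
\addlinespace[0.3ex]
Yes for $k=3$ \cite[Theorem~2.1]{CLSWX}. Yes for $k=4,5$, as an immediate consequence of
\cite[Proposition~7.7]{Goel}. Yes for $k\ge4$ if all degrees are even \cite[Theorem~1.1]{Goel}.
& Yes for $k=6$.\newline No for $k=7$.\\
\addlinespace
\multicolumn{2}{@{}l}{\emph{For which $k$ is some $2$-edge-connected graph not $k$-flow-connected?}}\\
\addlinespace[0.3ex]
The largest known value was $k=5$ \cite[Theorem~3.4]{EHLMNS}. There is no planar example for $k\ge7$ \cite{EHLMNS}.
& $k=7$.\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Outline of the proof.}
Goel \cite{Goel} proved that graphs with even degrees are flow-connected by means of balanced pairs, that is, two edges
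that carry the same value into and out of a vertex. His argument has three parts. The flows with a given balanced pair are
joined to each other because they come from a smaller graph; the classes so obtained are joined to one another; and a
count of edges finds a cycle along which any flow can be given a balanced pair.

We apply this plan to cubic graphs. There no vertex has a balanced pair, so we look for two edges with the same value along
a hexagon. In Section~\ref{sec:strip} we show that the $\Z_7$-flows with such a pair on a strip of hexagons are joined to
each other, provided that contracting the strip gives a $\Z_7$-flow-connected graph. In Section~\ref{sec:local} a count of
edges and a sum of squares produce a balanced pair in at most one step.

The same paper shows where an obstruction over the integers can lie. Steps with values $\pm1$ and $\pm2$ always lift from
$\Z_k$ to the integers \cite[Lemmas~7.5 and~7.6]{Goel}, so we need a $\Z_7$-flow that only has steps with values $\pm3$.
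Section~\ref{sec:example} constructs one. We restrict its steps with height functions, a device used for $\Z_5$ in
\cite[Lemma~3.5]{EHLMNS}. Some steps must remain, because no $\Z_7$-flow of a cubic graph is an isolated vertex
\cite[Theorem~3.2]{EHLMNS}. We make the cycle of each remaining step cross some edge cut so often that no integer flow can
follow the step. Section~\ref{sec:small} proves part~(b).

\section{Definitions and results}\label{sec:words}

\paragraph{Cycles and lifts.} Each path or cycle $Q$ comes with a direction of traversal. An edge of $Q$ is
\emph{forward} if it is traversed in its reference direction, and \emph{backward} otherwise. The map $\chi_Q$ is $1$ on the
forward edges, $-1$ on the backward edges and $0$ elsewhere. Thus a step leads from $f$ to $f+t\chi_Q$ for a cycle $Q$.
The value of an edge $e$ \emph{along $Q$} is $\chi_Q(e)f(e)$. Two flows are \emph{joined} if a chain of steps leads from
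one to the other. A \emph{lift} of a $\Z_k$-flow $f$ is a $k$-flow congruent to $f$ modulo $k$. We use Tutte's theorem in
the following form, in which zero values are allowed. In particular, every $\Z_k$-flow has a lift.

\begin{lemma}[{\cite{Tutte}; see \cite[Theorem~2.3]{EHLMNS}}]\label{lem:tutte}
Every circulation with values in $\Z_k$ is the residue of an integer circulation whose values have absolute value at most
$k-1$.
\end{lemma}

From here to the end of Section~\ref{sec:example}, \emph{flow} means $\Z_7$-flow.

\begin{definition}
A \emph{balanced pair} of a flow on a cycle $Z$ is a pair of different edges of $Z$ that have the same value along $Z$.
\end{definition}

If a flow has no balanced pair on a cycle of length $6$, then each non-zero element of $\Z_7$ occurs exactly once along
that cycle.

\paragraph{Strips.} A \emph{block} consists of a cycle $v_0v_1\dots v_{11}$ and a vertex $z$ adjacent to $v_0,v_4,v_8$.
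Subscripts of $v$ are taken modulo $12$. The block has three hexagons:
\[
\alpha=zv_0v_1v_2v_3v_4,\qquad \beta=zv_4v_5v_6v_7v_8,\qquad \gamma=zv_8v_9v_{10}v_{11}v_0 .
\]
A \emph{strip} consists of disjoint blocks $\Phi_1,\dots,\Phi_N$, where $N\ge9$, and the \emph{link edges}
$v_3^iv_1^{i+1}$ and $v_5^iv_{11}^{i+1}$ for $1\le i<N$; the superscript names the block (Figure~\ref{fig:strip}). The
\emph{hexagons of the strip} are the hexagons $\alpha_i,\beta_i,\gamma_i$ of the blocks and the cycles
\[
\delta_i=v_3^i\,v_4^i\,v_5^i\,v_{11}^{i+1}\,v_0^{i+1}\,v_1^{i+1}\qquad(1\le i<N).
\]
The \emph{reflection} $v_j^i\mapsto v_{4-j}^{N+1-i}$, $z^i\mapsto z^{N+1-i}$ is an automorphism of the strip. A
\emph{strip in $G$} is a subgraph of $G$ that is a strip and whose vertices all have degree $3$ in $G$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \b/\dx/\idx in {L/0/i,R/5.6/{i+1}} {
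  \begin{scope}[xshift=\dx cm]
  \coordinate (z\b) at (0,0);
  \foreach \j in {0,...,11} {
    \coordinate (\b\j) at ({210+30*\j}:1.8);
    \draw[thick] ({210+30*\j}:1.8) -- ({240+30*\j}:1.8);
  }
  \foreach \j in {0,4,8} \draw[thick] (z\b) -- (\b\j);
  \node at (270:0.95) {$\alpha_{\idx}$};
  \node at (30:0.95) {$\beta_{\idx}$};
  \node at (150:0.95) {$\gamma_{\idx}$};
  \end{scope}
}
\draw[thick] (L3) -- (R1);
\draw[thick] (L5) -- (R11);
\draw[thick,dashed] (L1) -- ++(-1.8,0) (L11) -- ++(-0.9,0) (R3) -- ++(1.8,0) (R5) -- ++(0.9,0);
\node at (2.8,-0.8) {$\delta_i$};
\foreach \b in {L,R} {
  \foreach \j in {0,...,11}
    \node[circle,draw,fill=white,inner sep=0pt,minimum size=4.4mm,font=\scriptsize] at (\b\j) {$\j$};
  \node[circle,draw,fill=white,inner sep=0pt,minimum size=4.4mm,font=\scriptsize] at (z\b) {$z$};
}
\end{tikzpicture}
\caption{The blocks $\Phi_i$ and $\Phi_{i+1}$ of a strip. The vertex $v_j$ is marked $j$.}
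\label{fig:strip}
\end{figure}

Each edge of a strip $P$ lies in one or two of its hexagons. Two hexagons share at most one edge, and we call them
\emph{adjacent} if they share one. In the list $\alpha_1,\beta_1,\gamma_1,\delta_1,\alpha_2,\dots$ every hexagon has an
edge that is in no earlier one, and the list has $4N-1=|E(P)|-|V(P)|+1$ members. Hence the maps $\chi_Z$ of the hexagons
form a basis of the space of $\Z_7$-circulations of $P$.

A \emph{star forest} is a forest that contains no path with three edges. Theorem~\ref{thm:main}~(a) is the combination of
the next two theorems.

\begin{theorem}\label{thm:conn}
Let $G$ be a cubic graph with two disjoint strips such that deleting their vertices leaves a star forest. Then $G$ is
$\Z_7$-flow-connected.
\end{theorem}

\begin{theorem}\label{thm:example}
Some simple $2$-edge-connected graph satisfies the hypothesis of Theorem~\ref{thm:conn} and is not $7$-flow-connected.
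\end{theorem}

\section{Flows with a balanced pair on a strip}\label{sec:strip}

In this section $P$ is a strip in a graph $G$, and ``hexagon'' means a hexagon of $P$. A flow is \emph{balanced on $P$} if
it has a balanced pair on some hexagon. Our aim is Proposition~\ref{prop:contract}, which relates these flows to the flows
of $G/P$, the graph obtained by contracting all edges of $P$.

Suppose that some values are forbidden on each edge of $P$, and call their number the \emph{weight} of the edge. In a list
of hexagons, the \emph{new edges} of a hexagon are its edges that lie in no earlier hexagon, and its \emph{load} is their
total weight.

\begin{lemma}[greedy repair]\label{lem:greedy}
If every hexagon in a list $Z_1,\dots,Z_r$ has load at most $6$, then to any $\Z_7$-circulation we can add a combination
of the $\chi_{Z_j}$ so that no edge of these hexagons has a forbidden value.
\end{lemma}
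\begin{proof}
For $j=r,r-1,\dots,1$, add a multiple of $\chi_{Z_j}$ that gives the new edges of $Z_j$ allowed values. At most six of the
seven multiples are excluded. The new edges of $Z_{j+1},\dots,Z_r$ are not on $Z_j$, so they are not affected.
\end{proof}

By planar duality, the next lemma is a case of the theorem of Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang
on unfrozen list colorings \cite{CCCHK}, which extends a theorem of Feghali, Johnson and Paulusma \cite{FJP}. We give a
direct proof that follows the method of \cite{CCCHK}.

\begin{lemma}[changes inside a strip]\label{lem:inside}
Let $f$ and $g$ be flows that are balanced on $P$ and agree outside $E(P)$. Then $f$ and $g$ are joined.
\end{lemma}
\begin{proof}
We first prove the following statement.
\begin{itemize}
\item[$(\ast)$] If a flow $f$ has a balanced pair $e,e'$ on $\delta_i$, then $f$ is joined to every flow
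$f+\sum t_Z\chi_Z$ in which the sum runs over hexagons other than those of $\Phi_i$ and $\Phi_{i+1}$.
\end{itemize}
Discard the hexagons other than $\delta_i$ that contain $e$ or $e'$. They belong to $\Phi_i$ or $\Phi_{i+1}$. At most one
belongs to $\Phi_i$, since otherwise the pair is $v^i_3v^i_4,\,v^i_4v^i_5$ and $f$ is zero on $z^iv_4^i$. Likewise at most
one belongs to $\Phi_{i+1}$. The hexagons of a block are pairwise adjacent, and each $\delta_j$ is adjacent to two hexagons
of each of $\Phi_j,\Phi_{j+1}$. So the remaining hexagons can be listed as $Z_1=\delta_i,Z_2,\dots,Z_r$, each after the
first being adjacent to an earlier one.

Let $E_1=E(Z_1)\setminus\{e'\}$, and for $j>1$ let $E_j$ be the set of new edges of $Z_j$. Then $|E_j|\le5$ for all $j$.
In $f+\sum_j t_j\chi_{Z_j}$ the values on $E_j$ depend only on $t_j,\dots,t_r$, and $e,e'$ have equal values along $Z_1$.
Call $(t_j,\dots,t_r)$ \emph{admissible} if it gives no zero on $E_j\cup\dots\cup E_r$. The admissible tuples
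$(t_1,\dots,t_r)$ are exactly those that give flows.

We show by downward induction on $j$ that any two admissible tuples $(t_j,\dots,t_r)$ are connected through admissible
tuples by changes of one coordinate. This is trivial for the empty tuple. Take such a sequence of changes for
$(t_{j+1},\dots,t_r)$. Each change affects at most one edge of $E_j$, so at most $5+1$ values of $t_j$ give a zero on $E_j$
just before or just after it. Move $t_j$ to another value, if necessary, and then make the change. At the end move $t_j$
to its target. The case $j=1$ is $(\ast)$.

Next we move balanced pairs. If a flow has a balanced pair on a hexagon $Z$, then at most five values occur along $Z$, so
some step along $Z$ is possible. If an adjacent hexagon $Z'$ has no balanced pair, this step changes exactly one of its six
different non-zero values, and so creates a balanced pair on $Z'$. By repeating this we may assume that $f$ has a balanced
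pair on $\delta_1$ and that $g$ has one on $\delta_{N-1}$.

Write $g-f=\sum t_Z\chi_Z$. Add to $f$ only the terms for $\delta_3,\dots,\delta_{N-1}$ and for the hexagons of
$\Phi_4,\dots,\Phi_N$. On each edge outside $\Phi_3$ the result agrees with $f$ or with $g$. With only zero forbidden, the
list $\alpha_3,\beta_3,\gamma_3$ has loads $6,5,4$, so Lemma~\ref{lem:greedy} turns the result into a flow $h$. Now $h-f$
involves no hexagon of $\Phi_1$ or $\Phi_2$, and $h-g$ involves no hexagon of $\Phi_{N-1}$ or $\Phi_N$. By $(\ast)$, both
$f$ and $g$ are joined to $h$.
\end{proof}

\begin{lemma}[a path through a strip]\label{lem:route}
Let $f$ be a flow, let $t\in\Z_7$, and let $x,y$ be vertices of degree $2$ in $P$, possibly equal. There are a path $\Pi$
in $P$ from $x$ to $y$ and a flow $f'$ that agrees with $f$ outside $E(P)$ such that $f'+t\chi_\Pi$ has no zero value, and
$f'$ has a balanced pair on a hexagon that shares no edge with $\Pi$.
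\end{lemma}
\begin{proof}
Let $x\in\Phi_p$ and $y\in\Phi_q$. By exchanging $x,y$ and negating $t$, we may assume $p\le q$. Choose $i\in\{2,5,8\}$
with $p,q\notin\{i-1,i,i+1\}$. The path $\Pi$ uses the link edge $v_3^jv_1^{j+1}$ for $p\le j<q$ and the path
$v_1^jv_2^jv_3^j$ for $p<j<q$. Its parts in $\Phi_p$ and $\Phi_q$ are chosen below. On each edge $e$ of $P$ forbid the
values $0$ and $-t\chi_\Pi(e)$. The weight is then at most $2$ on $\Pi$ and is $1$ elsewhere.

\emph{The blocks after $\Phi_i$.} We list all hexagons of $\Phi_{i+1},\dots,\Phi_N$ and all $\delta_j$ with $j>i$ so that
each load is at most $6$. Start with $\beta_{i+1},\gamma_{i+1},\alpha_{i+1}$, whose loads are at most $6,5,6$. Then, for
$j=i+2,\dots,N$, list $\delta_{j-1}$ followed by the three hexagons of $\Phi_j$, in an order taken from the table. In the
table $v_l$ is written $l$. The edges $v_{11}v_0$ and $v_0v_1$ do not count towards the loads, since they lie on
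$\delta_{j-1}$.
\begin{center}
\begin{tabular}{@{}clcc@{}}
\toprule
Row & Path & Order & Loads at most\\
\midrule
1 & $3,2,1,0,11,10,9$ & $\beta,\alpha,\gamma$ & $6,6,5$\\
2 & $2,3,4,5,6$ & $\gamma,\alpha,\beta$ & $5,6,6$\\
3 & $5,6,7$ & $\alpha,\gamma,\beta$ & $5,4,6$\\
4 & $2,1,0,11,10,9,8,7$ & $\alpha,\beta,\gamma$ & $6,6,6$\\
5 & $3,4,z,8,7$ & $\gamma,\alpha,\beta$ & $6,6,5$\\
6 & $0,z,4,3,2$ & $\gamma,\beta,\alpha$ & $6,6,5$\\
7 & $0,z,4,5,6$ & $\gamma,\alpha,\beta$ & $6,5,6$\\
\bottomrule
\end{tabular}
\end{center}
A row remains valid for a subpath. It also remains valid under the mirror map $v_l\mapsto v_{-l}$, which exchanges
$\alpha$ and $\gamma$. If $j\notin\{p,q\}$, use row~1. Otherwise the part of $\Pi$ in $\Phi_j$ has to join either two
vertices of $D=\{v_2,v_3,v_5,v_6,v_7,v_9,v_{10}\}$, or $v_1$ and a vertex of $D$. In the first case, the two vertices lie
on one of the paths in rows 1--5 or on a mirror image of one; take the subpath between them. In the second case, take the
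edge $v_1v_0$ followed by an initial part of the path in row 6 or~7, or of its mirror image.

The new edges of $\delta_{j-1}$ are its two link edges and the edges $v^j_{11}v^j_0$, $v^j_0v^j_1$. In all cases $\Pi$ uses
at most two of these four edges, so the load of $\delta_{j-1}$ is at most $6$.

\emph{The blocks before $\Phi_i$.} The same choices in the reflected strip give the part of $\Pi$ in
$\Phi_1,\dots,\Phi_{i-1}$, and a list with loads at most $6$ of the hexagons of these blocks and the $\delta_j$ with
$j<i-1$.

\emph{The block $\Phi_i$.} Starting from $f$, we give allowed values to the edges of $\Phi_i$ and the four link edges that
meet it. Vertices without a superscript are in $\Phi_i$.
\begin{enumerate}
\item Add $s\chi_{\gamma_i}+s'\chi_{\delta_i}$ so that $zv_8$ and $v_4v_5$ get the same value along $\beta_i$. There are
seven such pairs $(s,s')$, and each of $s,s'$ determines the other. Choose one that gives allowed values to
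$v_8v_9,v_9v_{10},v_{10}v_{11}$ and to the link edges of $\delta_i$. Their total weight is at most $6$.
\item Add a multiple of $\chi_{\alpha_i}$ to do the same for $v_1v_2,v_2v_3,v_3v_4,zv_0$, of total weight at most $6$.
\item Add a multiple of $\chi_{\delta_{i-1}}$ to do the same for $v_{11}v_0,v_0v_1$ and the link edges of $\delta_{i-1}$,
of total weight at most $5$.
\item Add a multiple of $\chi_{\beta_i}$ to do the same for the edges of $\beta_i$, of total weight $6$.
\end{enumerate}
No addition changes an edge treated before it, and the two equal values along $\beta_i$ remain equal. Finally, apply
Lemma~\ref{lem:greedy} to the two lists. Their hexagons cover exactly the edges of $P$ not yet treated. The result is the
required flow $f'$, with a balanced pair on $\beta_i$.
\end{proof}

\begin{proposition}[contracting a strip]\label{prop:contract}
If $G/P$ is $\Z_7$-flow-connected, then any two flows of $G$ that are balanced on $P$ are joined.
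\end{proposition}
\begin{proof}
A flow $f$ of $G$ restricts to a flow $\bar f$ of $G/P$. Let $f$ be balanced on $P$, and consider a step from $\bar f$ to
$\bar f+t\chi_Q$. We show that $f$ is joined to a flow that is balanced on $P$ and restricts to $\bar f+t\chi_Q$. Together
with Lemma~\ref{lem:inside}, this proves the proposition.

If $Q$ avoids the contracted vertex, make the same step in $G$. Otherwise the edges of $Q$ form a path of $G$ from a vertex
$y$ of $P$ to a vertex $x$ of $P$, with no other vertex in $P$. Both $x$ and $y$ have degree $2$ in $P$. Take $\Pi$ and
$f'$ from Lemma~\ref{lem:route}. By Lemma~\ref{lem:inside}, $f$ is joined to $f'$. The step with value $t$ along the cycle
$Q\cup\Pi$ leads from $f'$ to a flow as required.
\end{proof}

\section{Creating a balanced pair: proof of Theorem~\ref{thm:conn}}\label{sec:local}

The first lemma finds a balanced pair. Its count of edges is the one in \cite[Lemma~3.1 and Theorem~3.2]{EHLMNS}.

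\begin{lemma}[one step suffices]\label{lem:local}
Let $G$ have at least one edge and at most one vertex of degree less than $3$. Let $\mathcal H$ be a set of cycles of
length $6$ such that every cycle of $G$ shares an edge with a member of $\mathcal H$. Then every flow of $G$ is at most one
step away from a flow with a balanced pair on a member of $\mathcal H$.
\end{lemma}
\begin{proof}
Let $f$ be a flow, and let $n$ be the number of vertices that are not isolated. Then $2|E(G)|\ge3n-2$. For some
$a\in\{1,2,3\}$, at most a third of the edges have value $\pm a$. The number of other edges is at least
$\frac23|E(G)|>n-1$, so they contain a cycle $Q$. Both $f+a\chi_Q$ and $f-a\chi_Q$ are flows.

Let $Z\in\mathcal H$ share an edge with $Q$, and put $\sigma(g)=\sum_{e\in E(Z)}g(e)^2\in\Z_7$. If a flow $g$ has no
balanced pair on $Z$, then $\sigma(g)=1^2+\dots+6^2=0$. But
\[
\sigma(f+a\chi_Q)+\sigma(f-a\chi_Q)-2\sigma(f)=2a^2\,|E(Q)\cap E(Z)|\ne0\quad\text{in }\Z_7 .
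\]
So one of the three flows has a balanced pair on $Z$.
\end{proof}

Reductions of the following kind are studied in \cite[Section~5]{CLSWX}.

\begin{lemma}[contracting a short cycle]\label{lem:short}
If $Z$ is a cycle of $G$ with at most four edges and $G/Z$ is $\Z_7$-flow-connected, then so is $G$.
\end{lemma}
\begin{proof}
Two flows of $G$ with the same restriction to $G/Z$ are equal or differ by a step along $Z$. So it suffices to follow in
$G$ a step of $G/Z$, say with value $t$ along $Q$. The edges of $Q$ can be completed to a cycle of $G$ by at most two edges
of $Z$. First add a multiple of $\chi_Z$ so that $Z$ has no zero either before or after $t$ is sent around this cycle. At
most $4+2$ multiples are excluded. Then make the step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
We prove a more general statement by induction on the number of edges. Let $G$ have $s$ disjoint strips and a set $U$ of
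further vertices, where $s+|U|\le2$. Suppose that all vertices outside $U$ have degree $3$, and that deleting $U$ and the
vertices of the strips leaves a star forest $S$. We claim that $G$ is $\Z_7$-flow-connected.

Suppose that a cycle $Z$ with at most four edges has no vertex in a strip. Then $Z$ meets $U$, and $G/Z$ satisfies the
hypothesis, with the contracted vertex in $U$. Lemma~\ref{lem:short} finishes this case. So assume that there is no such
cycle.

Let $s=0$. An isolated vertex of $S$ would have three edges to $U$, which gives a cycle of length $2$. Two leaves of $S$
would each have two edges to $U$, which gives a cycle of length $2$ or $4$. So $S$ is empty and $G$ has at most two
vertices. Then $G$ has no cycle, and hence at most one flow.

Let $s\ge1$, so that $|U|\le1$. A cycle that avoids the strips would consist of the vertex of $U$ and at most three
vertices of $S$, which we have excluded. So every cycle has a vertex in a strip. That vertex has at most one edge outside
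the strip, so the cycle shares an edge with a hexagon of the strip. By Lemma~\ref{lem:local}, every flow is joined to a
flow that is balanced on one of the strips.

For each strip $P$, the graph $G/P$ satisfies the hypothesis, with the contracted vertex added to $U$. By induction and
Proposition~\ref{prop:contract}, all flows that are balanced on $P$ are joined. Finally, if $s=2$ and $G$ has a flow, apply
Lemma~\ref{lem:route} with $x=y$ to each strip in turn. This gives a flow that is balanced on both strips. So all flows are
joined.
\end{proof}

\section{A flow whose steps do not lift: proof of Theorem~\ref{thm:example}}\label{sec:example}

We construct the graph together with a flow, in four stages. The first controls the cycles that miss a value, the second
makes these cycles cross suitable cuts, and the last two supply the heights and the strips.

\paragraph{Labeled graphs.} Let $\Lambda=\{1,2,4\}\subseteq\Z_7$. For $a\in\Lambda$ we have $\Lambda=\{a,2a,4a\}$ and
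$8a=a$. A \emph{labeled graph} is a directed cubic graph whose arcs have labels in $\Lambda$ and in which each vertex is of
one of the following kinds. An \emph{$a$-arc} is an arc with label $a$.
\begin{itemize}
\item A \emph{source} has one leaving arc of each label, and a \emph{sink} has one entering arc of each label.
\item An \emph{$a$-merge} has two entering $a$-arcs and one leaving $2a$-arc.
\item An \emph{$a$-split} has one entering $2a$-arc and two leaving $a$-arcs.
\end{itemize}
We take the directions of the arcs as reference directions, so the labels form a flow. Cycles may use arcs forward or
backward. When we describe a part of a labeled graph, a \emph{leg} is an arc of which only one end has been specified.
\emph{Reversing} a part means reversing all its arcs and legs and keeping the labels. We write $\eps_1,\eps_2,\eps_4$ for
the unit vectors of $\Z^\Lambda$, and $\one$ for their sum.

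Let $M\setminus a$ be the undirected graph obtained from a labeled graph $M$ by deleting the $a$-arcs. A change from $M$ to
$M'$ is \emph{safe} if, for each $a\in\Lambda$, the graph $M'\setminus a$ arises from $M\setminus a$ by subdividing edges
and attaching trees at single vertices. The cycles of $M'\setminus a$ are then subdivisions of those of $M\setminus a$.

To build a \emph{spine} on an $a$-arc $xy$, replace it by the following path of $a$-arcs:
\[
x\to u_1\leftarrow w_1\to u_2\leftarrow w_2\to\cdots\to u_l\leftarrow w_l\to y .
\]
Each $u_i$ is an $a$-merge that still needs its leaving $2a$-arc, and each $w_i$ is an $a$-split that still needs its
entering $2a$-arc. To \emph{tap} the $2a$-arcs $x_1y_1,\dots,x_ly_l$ on $xy$, build this spine and replace each $x_iy_i$ by
the $2a$-arcs $x_iw_i$ and $u_iy_i$.

\paragraph{Stage 1: the base graph.} Let $R^+$ be the following tree with ten vertices. Its root $r^+$ is a sink. For each
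$a\in\Lambda$, the $4a$-arc into $r^+$ comes from a $2a$-merge, called a \emph{center}. The two arcs into this center come
from two $a$-merges, which are leaves of $R^+$. Thus $R^+$ has four entering legs of each label. Let $R^-$, with root
$r^-$, be a reversed copy of $R^+$. Match the legs of $R^-$ with those of $R^+$, respecting labels, to get a labeled graph.
In Stages 1 and~2, an arc is \emph{free} unless it is one of the eighteen arcs inside $R^+$ and $R^-$. Now do the following
in order.
\begin{enumerate}
\item Tap all free $1$-arcs on a free $4$-arc.
\item Tap all free $4$-arcs of the resulting graph on a free $2$-arc.
\item Tap all free $2$-arcs of the resulting graph on a free $1$-arc.
\end{enumerate}
Call the result $M_1$. Every free arc of $M_1$ has an end outside $R^+\cup R^-$.

\begin{lemma}[cycles of the base graph]\label{lem:base}
The graphs $M_1\setminus1$ and $M_1\setminus2$ are forests. Every cycle of $M_1\setminus4$, in either direction, uses some
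free $2$-arc backward.
\end{lemma}
\begin{proof}
Let $Q$ be any cycle of $M_1$. It has a free arc, because $R^+$ and $R^-$ are disjoint trees. Suppose that $Q$ has no free
$2$-arc. Every free $4$-arc has an end on the second spine, where the other two arcs are free $2$-arcs. So $Q$ has no free
$4$-arc. Also, $Q$ uses all of the third spine or none of it. Hence $Q$ runs along one of the free $1$-arcs that existed
before the third tapping. Each of these has an end on the first spine, where the other two arcs are free $4$-arcs. This is
a contradiction.

So $Q$ has a free $2$-arc. One end of this arc is on the third spine, so $Q$ also has a $1$-arc. This proves the first
statement. The other end is a $2$-merge or a $2$-split whose two $2$-arcs are both free. If $Q$ has no $4$-arc, it uses
both of them, one forward and one backward.
\end{proof}

\paragraph{Stage 2: the cuts.} Put $m=133=7\cdot19$.

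\begin{lemma}[inserting a cut]\label{lem:cut}
Let $e=xy$ be a $2$-arc, $e_1$ a $1$-arc and $e_4$ a $4$-arc of a labeled graph $M$. There is a safe change from $M$ to a
labeled graph $M'$ that replaces only these three arcs, and a set $X$ of new vertices, with the following properties.
\begin{itemize}
\item[(a)] The arcs with exactly one end in $X$ are $m$ entering $2$-arcs, $m$ leaving $1$-arcs, and at most six others.
\item[(b)] The path of $M'\setminus4$ that replaces $e$, traversed from $x$ to $y$, uses those $2m$ arcs forward.
\item[(c)] Some new $1$-arc and some new $4$-arc have both ends outside $X$.
\end{itemize}
\end{lemma}
\begin{proof}
For $1\le i\le m$ take a $1$-split $A_i$, a sink $B_i$, a $2$-split $C_i$ and a source $D_i$. Replace $e$ by the arcs
\[
x\ar{2}A_1,\qquad A_i\ar{1}B_i\xleftarrow{\;2\;}C_i\ar{2}A_{i+1},\qquad D_i\ar{4}C_i\qquad(1\le i\le m),
\]
where $A_{m+1}$ stands for $y$. There remain a leaving $1$-leg at $A_i$, an entering $4$-leg at $B_i$, and leaving legs
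with labels $1$ and $2$ at $D_i$. Put $A_1,\dots,A_m$ in the \emph{inner group}, and all $B_i,C_i,D_i$ in the \emph{outer
group}.

The \emph{excess} of a part is the vector in $\Z^\Lambda$ that counts, for each label, leaving legs minus entering legs.
The two groups have excesses $m\eps_1$ and $m(\eps_1+\eps_2-\eps_4)$. For $b\in\Lambda$, let $T_b$ be the path
\[
\text{source}\ar{2b}b\text{-split}\ar{b}\text{sink}.
\]
It has leaving legs $b,4b$ at the source, a leaving leg $b$ at the split, and entering legs $2b,4b$ at the sink. Its excess
is $2\eps_b-\eps_{2b}$. So four copies of $T_b$, two of $T_{2b}$ and one of $T_{4b}$ have total excess $7\eps_b$, and
reversing them gives $-7\eps_b$. Since $7$ divides $m$, we can add such copies to each group so that both excesses become
zero.

Build spines on $e_1$, $xA_1$ and $e_4$. On the spine with label $a$, attach each leaving $2a$-leg to its own vertex $w_i$
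and each entering $2a$-leg to its own vertex $u_i$. As both excesses are zero, we can let the inner group fill an initial
run of the pairs $u_i,w_i$ and the outer group fill the remaining pairs. This defines $M'$. Let $X$ consist of the inner
group and the spine vertices to which its legs are attached.

The arcs with one end in $X$ are the $2$-arcs into $A_1,\dots,A_m$, the $1$-arcs $A_iB_i$, and at most two further arcs on
each spine. (The tail of the arc into $A_1$ is outside $X$, because the outer group has $4$-legs.) This gives~(a). The arcs
at $D_1$ give~(c).

It remains to prove safety and (b). Delete the $a$-arcs. The spine with label $4a$ loses its legs and just subdivides an
edge. The vertices of the spine with label $a$ become leaves, so the $2a$-legs can be ignored. The $4a$-legs, which we call
\emph{anchors}, are attached to the spine with label $2a$. A tree with exactly one anchor therefore hangs from that spine.

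Each component of $T_b\setminus a$ has exactly one anchor. For $a=b$ the anchors are the two $4b$-legs, for $a=2b$ they are
the two $b$-legs, and for $a=4b$ the anchor is the $2b$-leg. The same holds for reversed copies. For the remaining vertices
there are three cases.
\begin{itemize}
\item If $a=2$, the components are $A_iB_i$ and $C_iD_i$, each with one anchor.
\item If $a=1$, then $A_1$ is a leaf at the end of its spine. For $i<m$, the tree on $B_i,C_i,D_i,A_{i+1}$ has one anchor.
The tree on $B_m,C_m,D_m$ is joined to $y$, and through its one anchor to the spine that starts at $x$. So $e$ is replaced
by a path from $x$ to $y$ with trees attached.
\item If $a=4$, each $D_i$ is a component with one anchor. The edge $e$ is replaced by the spine from $x$ to $A_1$ followed
by $A_1B_1C_1\dots A_mB_mC_my$, which has no anchor. This path satisfies~(b).\qedhere
\end{itemize}
\end{proof}

Apply Lemma~\ref{lem:cut} to each free $2$-arc $e$ of $M_1$ in turn, and write $X_e$ for the resulting set. Each time, take
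for $e_1$ and $e_4$ free arcs with both ends outside all earlier sets; they exist by~(c). The cuts of the earlier sets are
then unaffected. Call the result $M_2$. The sets $X_e$ are disjoint, and every free arc still has an end outside
$R^+\cup R^-$.

\paragraph{Stage 3: squares.} Let $xy$ be an $a$-arc and $x'y'$ a $b$-arc, where $\Lambda=\{a,b,c\}$. To insert a
\emph{square} on these arcs, take new sinks $u,u'$ and new sources $w,w'$, and replace the two arcs by
\[
x\ar{a}u\xleftarrow{\;b\;}w\ar{a}y,\qquad x'\ar{b}u'\xleftarrow{\;a\;}w'\ar{b}y',\qquad w\ar{c}u',\qquad w'\ar{c}u .
\]
This is safe. Deleting the $c$-arcs leaves the paths $xuwy$ and $x'u'w'y'$. Deleting the $b$-arcs leaves $xuw'u'wy$, and
deleting the $a$-arcs leaves $x'u'wuw'y'$. Each of these paths begins and ends with a forward arc that has the label of the
arc it replaces.

Number the vertices of $M_2$ outside $R^+\cup R^-$ from $1$ to $n$ so that each $X_e$ is an interval. For each such vertex
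$v$, in this order, insert three squares, which \emph{belong to $v$}. Each is inserted on two arcs with different labels
that are incident with $v$ at that moment, and we choose them so that each of the three arc ends at $v$ is used at least
once. These are the \emph{middle squares}. Next insert $3n$ \emph{top squares}, each on the $1$-arc and the $2$-arc that
enter $r^+$ at that moment. Insert $3n$ \emph{bottom squares} likewise on the $1$-arc and the $2$-arc that leave $r^-$.
Number the squares of each kind from $1$ to $3n$ in order of insertion, and call the result $M_3$.

Every free arc of $M_2$ has received a square. So each arc of $M_3$ is of one of the following types.
\begin{itemize}
\item[(M)] Its head is a sink of a middle square, or its tail is a source of a middle square, or both. An end that is not
in a middle square is a numbered vertex or a leaf of $R^+$ or $R^-$.
\item[(T)] It goes from a center of $R^+$ or a source of a top square to $r^+$ or a sink of a top square.
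\item[(B)] It goes from $r^-$ or a source of a bottom square to a center of $R^-$ or a sink of a bottom square.
\item[(R)] It joins a leaf and a center of $R^+$ or of $R^-$.
\end{itemize}

\paragraph{Stage 4: blocks.} A \emph{labeled block} has the vertices $z$ and $p_b,q_b,c_b,s_b$ for $b\in\Lambda$, and the
arcs
\[
z\ar{b}p_b,\qquad s_b\ar{b}p_b,\qquad p_b\ar{2b}c_b,\qquad q_b\ar{2b}c_b,\qquad s_b\ar{2b}q_{2b}.
\]
It has an entering $b$-leg at $q_b$, and leaving $4b$-legs at $c_b$ and $s_b$. So $z$ and $s_b$ are sources, $p_b$ and
$q_b$ are $b$-merges, and $c_b$ is a $2b$-merge. For each choice of $b$, its underlying graph is a block with
\begin{equation}\label{eq:rim}
(v_0,\dots,v_{11})=(p_b,s_b,q_{2b},c_{2b},p_{2b},s_{2b},q_{4b},c_{4b},p_{4b},s_{4b},q_b,c_b).
\end{equation}
A labeled block can replace a sink, with the entering $b$-arc now ending at $q_b$. In the same way a reversed block can
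replace a source. A \emph{$b$-link} between a labeled block and a reversed block, whose vertices we mark with primes,
consists of the $4b$-arcs $c_bs'_b$ and $s_bc'_b$.

For $1\le j\le3n$, replace the two sinks of middle square $j$ by labeled blocks $\Phi_{4j-3},\Phi_{4j-1}$, and the two
sources of top square $j$ by reversed blocks $\Phi_{4j-2},\Phi_{4j}$. With indices modulo $12n$, add
\begin{itemize}
\item a $2^i$-link between $\Phi_i$ and $\Phi_{i+1}$, for every $i$;
\item a $2^{i+1}$-link between $\Phi_i$ and $\Phi_{i+3}$, for every $i\equiv1,2,3\pmod6$.
\end{itemize}
Since $2^3=1$ in $\Z_7$, each block receives one $b$-link for each $b\in\Lambda$, so all its legs are used. These are the
\emph{upper blocks}. Repeat the construction with all directions reversed, on the sources of the middle squares and the
sinks of the bottom squares, to obtain the \emph{lower blocks}. Let $G$ be the resulting labeled graph, and let $f$ be the
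flow formed by its labels. Every operation above preserves connectedness, so $G$ is connected.

\begin{lemma}[the structure of $G$]\label{lem:structure}
\leavevmode
\begin{itemize}
\item[(a)] $G$ satisfies the hypothesis of Theorem~\ref{thm:conn}.
\item[(b)] There is a map $h\colon V(G)\to\Z^\Lambda$ such that $h(y)-h(x)$ is a positive multiple of $\eps_a$ for every
$a$-arc $xy$.
\item[(c)] The graphs $G\setminus1$ and $G\setminus2$ are forests.
\item[(d)] For every cycle $Q$ of $G\setminus4$, in either direction, there is a vertex set $Y$ with the following
property. The arcs with exactly one end in $Y$ are $m$ entering $2$-arcs and $m$ leaving $1$-arcs, all used backward by
$Q$, and at most $22$ others.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Name the vertices of $\Phi_i$ by \eqref{eq:rim} with $b=2^{i-1}$. The link between $\Phi_i$ and $\Phi_{i+1}$ then
consists of $v_3^iv_1^{i+1}$ and $v_5^iv_{11}^{i+1}$. So the upper blocks, with these links for $1\le i<12n$, form a strip.
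So do the lower blocks. After deleting all blocks, the only arcs left are those at the six centers. Each center is adjacent
to two leaves and to one further vertex, which is a root or lies in the first top or bottom square. These further vertices
are distinct, so the six stars are disjoint.

(b) On a labeled block define
\[
\eta(z)=\eta(s_b)=0,\qquad \eta(p_b)=\eta(q_b)=\eps_b,\qquad \eta(c_b)=\eps_b+\eps_{2b}.
\]
Along each $a$-arc of the block, $\eta$ increases by $\eps_a$. Define $h$ on the blocks according to the vertex replaced:
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Vertex replaced & middle sink & top source & middle source & bottom sink\\
\midrule
$h$ & $\eta$ & $\one-\eta$ & $-\eta$ & $\eta-\one$\\
\bottomrule
\end{tabular}
\end{center}
The condition holds inside the blocks, and $h$ increases by $\eps_{4b}$ along both arcs of a $b$-link.

Put $h=0$ on the numbered vertices. Put $h=\eps_a$ on a leaf of $R^+$ that is an $a$-merge, and $h=\eps_a+\eps_{2a}$ on its
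center. Put $h=\one$ on $r^+$ and on the sinks of the top squares. Use the negatives of these values on $R^-$ and on the
sources of the bottom squares.

Now consider an $a$-arc that comes from $M_3$. In type (M), its tail has height $0$ or $-\eps_a$, its head has height $0$
or $\eps_a$, and they are not both $0$. In type (T) the height goes from $\one-\eps_a$ to $\one$, and in type (B) from
$-\one$ to $\eps_a-\one$. In type (R) it increases by $\eps_a$.

(c) By Lemma~\ref{lem:base} and the safety of Stages 2 and~3, it suffices to show that Stage~4 is safe. Deleting the
$a$-arcs splits a block into three trees. Two are \emph{small}: the path $p_ac_aq_a$ and the single vertex $c_{4a}$. The
\emph{large} tree is the union of the paths $s_aq_{2a}c_{2a}p_{2a}s_{2a}q_{4a}$ and $p_{2a}zp_{4a}s_{4a}$. The leg at $q_a$
and the $2a$-links are deleted. Each arc of an $a$-link or a $4a$-link joins a small tree to a large tree, and each small
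tree meets exactly one such arc. So the small trees hang from large trees. The replaced vertex had degree $2$ in
$M_3\setminus a$, and its two edges now end at the vertices $q_{2a},q_{4a}$ of the large tree. Thus Stage~4 only subdivides
edges and attaches trees.

(d) By safety, $Q$ is a subdivision of a cycle of $M_1\setminus4$. By Lemma~\ref{lem:base}, that cycle uses some free
$2$-arc $e$ backward. So the corresponding cycle of $M_2$ uses backward all the $2m$ arcs of Lemma~\ref{lem:cut}~(b) at
$X_e$. The middle squares that belong to vertices of $X_e$ have the numbers $3l+1,\dots,3l'$ for some $l<l'$. Let $Y$
consist of $X_e$ and the middle, top and bottom squares with these numbers, with each replaced vertex represented by its
whole block.

A middle square lies on the same side of the cut as the vertex to which it belongs. So each arc in the cut of $X_e$ gives
exactly one arc in the cut of $Y$, with the same label and direction. The $2m$ arcs above give arcs that $Q$ uses backward,
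by the description of the paths through a square. The other arcs in the cut of $X_e$ give at most $6$ arcs. The top squares
form a chain in which consecutive squares are joined by two arcs, so they contribute $4$ arcs to the cut. The bottom squares
contribute another $4$. The upper blocks in $Y$ are $\Phi_{12l+1},\dots,\Phi_{12l'}$. Only two links leave this set, which
gives $4$ arcs, and the lower blocks give another $4$. In total there are at most $6+16=22$ other arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Consider a step from $f$ to $f+t\chi_Q$. One of $t,-t$ is an element $a$ of $\Lambda$, and by reversing $Q$ we may take
$t=a$. Then $Q$ uses no $a$-arc backward, since that arc would get the value $0$. By Lemma~\ref{lem:structure}~(b), the
coordinate $a$ of $h$ never decreases along $Q$, and it increases on each $a$-arc of $Q$. So $Q$ has no $a$-arc, and $a=4$
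by Lemma~\ref{lem:structure}~(c). Since $4=-3$ in $\Z_7$, we have shown:
\begin{equation}\label{eq:steps}
\text{every step from $f$ has value $\pm3$ and runs along a cycle of $G\setminus4$.}
\end{equation}
Some step is possible along any cycle with at most five edges, whereas the cycles of $G\setminus4$ have at least $2m$
edges. So $G$ is simple. It is $2$-edge-connected because it is connected and has a flow.

Let $F$ be a lift of $f$, and let $F+\lambda\chi_Q$ be a neighbor of $F$ in $\cF(G,7)$. Choose the direction of $Q$ so that
$\lambda>0$. Suppose that $7$ does not divide $\lambda$. By \eqref{eq:steps}, $\lambda\ge3$ and $Q$ is a cycle of
$G\setminus4$. Let $e$ be a backward arc of $Q$, with label $a\in\{1,2\}$. Then $F(e)$ is $a$ or $a-7$. Also
$F(e)-\lambda\ge-6$, so $F(e)\ge-3$. Hence $F(e)=a$.

Take the set $Y$ of Lemma~\ref{lem:structure}~(d). The $2m$ backward arcs carry a net amount of $2m-m=133$ into $Y$. The
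other arcs of the cut can carry at most $22\cdot6=132$ out of $Y$. This is impossible, since $F$ is an integer circulation.

So $7$ divides $\lambda$, and every neighbor of a lift of $f$ is again a lift of $f$. By Lemma~\ref{lem:tutte} there is a
lift $F$. The $7$-flow $-F$ is not a lift of $f$, so it lies in a different component of $\cF(G,7)$. With
Lemma~\ref{lem:structure}~(a), this proves the theorem.
\end{proof}

\section{Moduli up to 6: proof of Theorem~\ref{thm:main}~(b)}\label{sec:small}

We use two known facts about a graph $G$ and an integer $k\ge2$.
\begin{itemize}
\item[(L1)] All lifts of a given $\Z_k$-flow lie in one component of $\cF(G,k)$. This is \cite[Lemma~7.4]{Goel}, where it
is attributed to the proof of \cite[Lemma~5.5]{EHLMNS}.
\item[(L2)] Two $\Z_k$-flows that differ by a step with value $\pm1$ or $\pm2$ have lifts that are adjacent in $\cF(G,k)$
\cite[Lemmas~7.5 and~7.6]{Goel}.
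\end{itemize}
For $k\le6$, the only steps not covered by (L2) are those with value $3$ in $\Z_6$. We replace such a step by several steps
that lift. The lifts have the form used in the classical product construction for integer flows, as in \cite{Seymour}.

\begin{lemma}[a step with value $k/2$]\label{lem:half}
Let $k=2d$, and let $f$ and $f+d\chi_Q$ be $\Z_k$-flows, where $Q$ is a cycle. Then their lifts lie in the same component
of $\cF(G,k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tutte} there is an integer circulation $g$ with $g\equiv f\pmod d$ and $|g|\le d-1$. Choose the reference
directions so that $g\ge0$. Call a cycle \emph{positive} if all its edges are forward and have $g\ge1$.

On $Q$ the flow $f$ takes neither of the values $0$ and $d$, so $g\ge1$ there. Hence $g$ and $g+\chi_Q$ are non-negative
integer circulations that vanish wherever $g$ does. Each is therefore a sum of maps $\chi_C$ of positive cycles $C$. As
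$d\equiv-d\pmod k$, it follows that $d\chi_Q$ is congruent modulo $k$ to a sum of maps $d\chi_C$ with $C$ positive. Adding
such a map changes only edges whose value is non-zero modulo $d$, and it preserves all residues modulo $d$. So it creates
no zero. By (L1), it suffices to show that $f'$ and $f'+d\chi_C$ have adjacent lifts whenever $C$ is positive and $f'$ is a
$\Z_k$-flow with $f'\equiv g\pmod d$.

Modulo $k$, the circulation $f'-g$ takes only the values $0$ and $d$. So each vertex has even degree in its support. An
Eulerian orientation of the support gives an integer circulation $g'$ with values in $\{0,\pm1\}$ and
$f'\equiv g+dg'\pmod k$. Since $C$ is positive, $|g-d\chi_C|\le d-1$. Therefore $g+dg'$ and $g-d\chi_C+dg'$ both have
absolute value at most $2d-1$ on every edge. They are the required lifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(b)]
Reduction modulo $k$ maps the $k$-flows onto the $\Z_k$-flows, and it maps adjacent flows to equal or adjacent flows. So a
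$k$-flow-connected graph is $\Z_k$-flow-connected.

Conversely, let $k\le6$ and let $G$ be $\Z_k$-flow-connected. The residues of any two $k$-flows are joined by a chain of
steps. Each step has value $\pm1$ or $\pm2$, or else $k=6$ and its value is $3$. By (L1), (L2) and Lemma~\ref{lem:half},
all lifts of all flows in the chain lie in one component of $\cF(G,k)$.
\end{proof}

\end{document}
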